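\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\hJ}{\widehat{\mathcal J}}
\newcommand{\bF}{\mathbf F}
\newcommand{\ol}{\overline}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}
\title{Joyce invariants for K3 surfaces in every weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
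Mellit and Okada attached $q$-series $\cJ_k$ to the spherical classes of a
K3 surface. We complete $\cJ_k$ to a real analytic modular form for every
even $k$, find its transformation law for every complex $k$, and prove that
it is transcendental over mixed mock modular forms unless $k$ is a negative
even integer.
\end{abstract}

\section{Introduction}

Joyce invariants \cite{Jo} are motivic counts of semistable objects. On the
derived category of an algebraic K3 surface, Toda \cite{To} showed that they
are constant on Bridgeland's component of the space of stability conditions.
Mellit and Okada \cite[Corollary 1.3]{MO} evaluated them on the multiples of
a spherical class $\alpha$. In their normalization, with $q$ the inverse of
the Lefschetz motive, the answer is $J^{n\alpha}=q^{n^2}/(n(1-q^n))$.
Dividing by the $k$-th power of the central charge and summing over $n$ leads
to $J_k=\sum_{n>0}J^{n\alpha}/n^k$, from which they removed a half-theta
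function:
\[
 \cJ_k=J_k-\frac12\sum_{n>0}\frac{q^{n^2}}{n^{k+1}}
 =\frac12\sum_{m,n>0}\frac{q^{mn}}{\min(m,n)^{k+1}}.
\]
We omit the constant term that they add, and we allow any $k\in\C$.
Throughout, $\tau$ lies in the upper half plane $\bH$, $y=\Im\tau$,
$e(u)=e^{2\pi iu}$ and $q^a=e(a\tau)$. Other complex powers are principal
values. We put $D=\frac1{2\pi i}\frac{\partial}{\partial\tau}$ and
$\ol D=\frac1{2\pi i}\frac{\partial}{\partial\bar\tau}$.

The main theorem of Mellit and Okada \cite[Theorem 1.5]{MO} obtains $\cJ_{-2}$
from a real analytic modular form of weight two whose shadow, that is, whose
image under $\ol D$, is a sum of products of theta functions and their
conjugates, times a power of $y$. In the later terminology of \cite{DMZ},
$\cJ_{-2}$ is a {\it mixed mock modular form}. They asked what happens for
$k\ne-2$. Bringmann \cite[Theorem 1.3]{Br} answered this for all negative
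even $k$: the series becomes modular of weight $-k$ after adding
Rankin--Cohen brackets of theta functions with nonholomorphic Eichler
integrals (and $1/(8\pi y)$ if $k=-2$). Her method takes the derivative of
order $-k-1$ of an Appell function. It therefore does not reach $k\ge0$,
where the central charge stands in the denominator and $\cJ_k$ is a
$q$-polylogarithm.

We answer the question for every $k$. Our completion is a lattice sum.

\begin{defin}
For $\lambda=m\tau+n$ with $m,n\in\Z$, let $X_\lambda=\pi|\lambda|^2/y$. For
$k\in\C$ and an irrational real number $\xi$, let
\[
 \hJ_k(\tau;\xi)=(-2\pi i)^k\sum_{m\xi+n>0}\lambda^k\,
 \frac{e^{-X_\lambda}}{X_\lambda^{k+1}}.
\]
Let $\hJ_k(\tau)$ be the limit as $\xi\to+\infty$, which is the sum over the
pairs with $m>0$ or $m=0<n$.
\end{defin}

When $k$ is an even integer, all these sums equal half the sum over
$\lambda\ne0$, and $\xi$ disappears. We obtain the {\it holomorphic part} by
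sending $\bar\tau$ to $-i\infty$ with $\tau$ fixed, after discarding a
function of $y$ alone; see Section \ref{sec:hol}. Let $\widehat E_\kappa$ be
the Eisenstein series $E_\kappa$ for even $\kappa\ge4$, and let
$\widehat E_2=E_2-3/(\pi y)$.

\begin{thm}\label{thm:comp}
\begin{enumerate}
\item[(i)] For every $k\in\C$, the series $\cJ_k$ is a holomorphic part of
$\hJ_k$.
\item[(ii)] For every even integer $k$, the function $\hJ_k$ is a real
analytic modular form of weight $-k$ for $\SL(2,\Z)$, with polynomial growth
at the cusp. For every $k\in\C$ and
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\Z)$
with $c\xi+d>0$,
\[
 \hJ_k(\gamma\tau;\gamma\xi)=(c\tau+d)^{-k}\hJ_k(\tau;\xi).
\]
\item[(iii)] For every even $k\ge0$,
\begin{align}
 D^{k+1}\hJ_k+\hJ_{-k-2}&=-\frac{B_{k+2}}{2(k+2)}\widehat E_{k+2},
 \label{eq:dual}\\
 \ol D D^{k+1}\hJ_k&=-\frac{k+1}{64\pi^2y^2}\sum_{\lambda\in\Z\tau+\Z}
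 \Bigl(\frac{\bar\lambda}{2iy}\Bigr)^ke^{-X_\lambda}.\label{eq:shadow}
\end{align}
Any real analytic modular form of weight $-k$ and polynomial growth that
solves \eqref{eq:dual} in place of $\hJ_k$ also has $\cJ_k$ as a holomorphic
part.
\end{enumerate}
\end{thm}

Equation \eqref{eq:dual} lifts the duality between the $q$-series $\cJ_k$ and
$\cJ_{-k-2}$, observed in \cite{MO}, to modular forms. The theorem of Mellit
and Okada corresponds to $k=0$. The right side of \eqref{eq:shadow} is then
their shadow, by \eqref{eq:theta0} below, so their weight two form is the
derivative of a modular function:
\[
 \tilde g=D\hJ_0,\qquad
 \hJ_0=\frac1{2\pi}\sum_{\lambda\ne0}\frac{y}{|\lambda|^2}
 e^{-\pi|\lambda|^2/y}.
\]
By \eqref{eq:dual}, the holomorphic part of $\tilde g$ is $-E_2/24-\cJ_{-2}$.
This is the expansion found in the last proposition of \cite{MO}; its
identification with $\cJ_{-2}$ there should be read up to this sign and
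Eisenstein term.

For negative even $k$ the existence of a completion is Bringmann's result.
The shape of our sum is borrowed from Eguchi and Sugawara \cite{ES}, who wrote
Zwegers' completed Appell--Lerch sums as lattice sums with a Gaussian factor.
The variable $\xi$ plays a role like that of the second modular variable
which Bringmann and Nazaroglu \cite{BN} use for false theta functions.

We can also say exactly how $\cJ_k$ itself transforms. The functions $\psi$
and $M_r$ below are explicit integrals of Mordell type, depending on $k$ and
$\gamma$, and are written out in Section \ref{sec:mordell}.

\begin{thm}\label{thm:law}
For every $k\in\C$ and every
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\Z)$
with $c>0$,
\[
 (c\tau+d)^k\cJ_k(\gamma\tau)-\cJ_k(\tau)
 =\frac12\psi(\tau)+\frac12\sum_{r\ge1}M_r(\tau)\,q^{r^2/4}.
\]
The functions $\psi$ and $M_r$ are holomorphic on
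$\C\setminus(-\infty,-d/c]$.
\end{thm}

At $k=-1$ the series $2\cJ_k$ generates the number of divisors and all $M_r$
vanish. We then recover the continuation of its period function, known from
Lewis--Zagier \cite{LZ} and Bettin--Conrey \cite{BC}. Our proof follows the
classical contour method for Lerch sums and Mordell integrals; see
\cite[Chapter 1]{Zw} for these functions.

It remains to ask whether some other completion could have a shadow of the
simple kind found in \cite{MO} and \cite{Br}. To decide this, we consider the
{\it translates} $\cJ_k(\gamma\tau)$ for $\gamma\in\SL(2,\Z)$. A translate
depends only on the cusp $\gamma^{-1}\infty$, and we take one for each cusp.
Let $\bK$ be the field of meromorphic functions on $\bH$ that continue
meromorphically across all but finitely many real points. For $\xi\in\R$, let
$\bK_\xi$ be the field of germs of meromorphic functions at $\xi$. Relations
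over $\bK_\xi$ are understood on small upper half-discs around $\xi$.

\begin{thm}\label{thm:indep}
\begin{enumerate}
\item[(i)] If $k$ is a negative even integer, the translates of $\cJ_k$ span
a space of dimension at most $2-k$ over $\bK$.
\item[(ii)] If $k$ is a negative odd integer, they span a space of dimension
at most $2-k$ over $\bK_\xi$ for each irrational $\xi$, but they are
algebraically independent over $\bK$.
\item[(iii)] For every other $k\in\C$, they are algebraically independent
over $\bK_\xi$ for each real $\xi$, and hence over $\bK$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:trans}
Unless $k$ is a negative even integer, $\cJ_k$ is transcendental over the
ring generated by all modular, mock modular and mixed mock modular forms and
their derivatives. Here all weights, multipliers and subgroups of finite
index in $\SL(2,\Z)$ are allowed.
\end{cor}

So Bringmann's range is the whole range of mixed mock modularity. For even
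$k\ge0$, the series $\cJ_k$ has a modular completion, and yet it is not even
algebraic over mixed mock modular forms.

The proof of Theorem \ref{thm:indep} compares the continuations of $\psi$ and
$M_r$ on the two sides of a cusp. Their jumps give derivations that preserve
algebraic relations. This idea comes from \'Ecalle's alien derivatives
\cite{Ec}, and we prove the elementary version that we need. Such jumps were
studied for ordinary Lambert series by Dorigoni and Kleinschmidt \cite{DK}.
The other question raised in \cite{MO}, on classes that are not multiples of
spherical ones, is not treated here.

\section{Definitions}

From now on we write $s=-k-1$ and
\[
 F(\tau)=2\cJ_k(\tau)=\sum_{m,n>0}\min(m,n)^sq^{mn}
 =\sum_{n>0}n^sq^{n^2}\,i\cot(\pi n\tau).
\]

\subsection{Holomorphic parts}\label{sec:hol}

Let $\bH^-$ be the lower half plane. Suppose that a function $f$ on $\bH$ is
the restriction to $w=\bar\tau$ of a holomorphic function $f(\tau,w)$ on
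$\bH\times\bH^-$, which is then unique. We call a holomorphic function $h$ a
{\it holomorphic part} of $f$ if there is a function $f_0$ of one variable
such that
\[
 h(\tau)=\lim_{Y\to+\infty}\bigl(f(\tau,\tau-2iY)-f_0(Y)\bigr)
 \qquad(\tau\in\bH).
\]
This determines $h$ up to an additive constant. Mellit and Okada subtract
from $f$ the integral of $\partial f/\partial w$ from $-i\infty$ to
$\bar\tau$, which is the case $f_0=0$. We allow $f_0$ because in weights
$\le0$ the constant Fourier coefficient grows with $y$.

\subsection{Modular forms}

We use three classical facts. The first is Bol's identity: for an integer
$k\ge0$, a smooth function $f$ and $g\in\SL(2,\R)$ with bottom row $(m,n)$,
\begin{equation}\label{eq:bol}
 D^{k+1}\bigl((m\tau+n)^kf(g\tau)\bigr)=(m\tau+n)^{-k-2}(D^{k+1}f)(g\tau).
\end{equation}
The second is Hecke's formula \cite[Section 2]{Za}: for even $\kappa\ge2$,
\begin{equation}\label{eq:hecke}
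 \lim_{\epsilon\to0^+}\frac{(\kappa-1)!}2\sum_{\lambda\ne0}
 (2\pi i\lambda)^{-\kappa}X_\lambda^{-\epsilon}
 =-\frac{B_\kappa}{2\kappa}\widehat E_\kappa.
\end{equation}
The third is the theta inversion formula: for even $l\ge0$ and $t>0$,
\begin{equation}\label{eq:poisson}
 \Theta_l(t):=\sum_{\lambda\in\Z\tau+\Z}
 \Bigl(\frac{\bar\lambda}{2iy}\Bigr)^le^{-tX_\lambda}
 \quad\text{satisfies}\quad\Theta_l(1/t)=t^{l+1}\Theta_l(t).
\end{equation}
It is Poisson summation for the lattice $(\Z\tau+\Z)/\sqrt y$, whose dual is
its rotation by a right angle. Summing by Poisson over $n$ alone gives
\begin{equation}\label{eq:theta0}
 \Theta_0(1)=\sum_{m,n}q^{m^2}e^{-\pi(m\tau+n)^2/y}
 =\sqrt y\,\Bigl(\Bigl|\sum_{\nu\in\Z}q^{\nu^2}\Bigr|^2
 +\Bigl|\sum_{\nu\in\frac12+\Z}q^{\nu^2}\Bigr|^2\Bigr).
\end{equation}

\subsection{Mordell integrals}\label{sec:mordell}

Fix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with
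$c>0$. Put $z=\tau+d/c$ and $\phi=\arg z$. For $r\in\Z$, let
\[
 h_r(u)=\frac ic\sum_{\nu\in(\frac r2+\Z)/c\Z}e\Bigl(\frac{d\nu^2}c\Bigr)
 \cot\frac{\pi(u-\nu)}c.
\]
This function is odd and depends only on the parity of $r$. It has simple
poles at the points $\nu\in\frac r2+\Z$, where
\begin{equation}\label{eq:res}
 \Res_{u=\nu}\,h_r(u)e(-zu^2)=\frac i\pi\,q^{-\nu^2}.
\end{equation}
Choose a direction $\omega=e^{i\beta}$ with
\begin{equation}\label{eq:dir1}
 0<\beta<\pi,\qquad \pi<\phi+2\beta<2\pi,
\end{equation}
so that $e(-zu^2)$ has Gaussian decay along $\omega\R$. For $r\ge1$ and odd
$n\ge1$, define
\begin{align*}
 M_r(\tau)&=\int_0^{\omega\infty}\Bigl(\bigl(\tfrac r2+u\bigr)^s-
 \bigl(\tfrac r2-u\bigr)^s\Bigr)h_r(u)e(-zu^2)\,du,\\
 I_{r,n}(\tau)&=\int_0^{\omega\infty}u^nh_r(u)e(-zu^2)\,du.
\end{align*}
The solutions $\beta$ of \eqref{eq:dir1} form a nonempty interval whenever
$-\pi<\phi<2\pi$. By Cauchy's theorem, the integrals do not depend on $\beta$
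and are holomorphic on this sector of the Riemann surface of $\log z$. In
particular they belong to $\bK$. We write $M_r$ for the branch
$-\pi<\phi<\pi$ and $M_r^-$ for the branch $0<\phi<2\pi$.

Next, let
\[
 A(u)=\frac ic\sum_{m\bmod c}e\Bigl(\frac{dm^2}c\Bigr)
 \frac{\cot(\pi(m-u)/c)}{e(dm/c-zu)-1},\qquad W(u)=u^se(-zu^2)A(u).
\]
The poles of $A$ are among the points $n$ and $n/(cz)$ with $n\in\Z$, and $A$
is bounded on any set at positive distance from these points. For
$-\pi<\phi<\pi$, choose $\beta$ in the nonempty interval
\begin{equation}\label{eq:dir2}
 \frac{\pi-\phi}2<\beta<\min(\pi,\pi-\phi).
\end{equation}
Then \eqref{eq:dir1} holds, and both $\omega$ and $z\omega$ lie in $\bH$.
Hence, for small $\delta\in(0,\frac12)$, the upward line $L=\delta+\omega\R$
has the points $n$ and $n/(cz)$ on its right for $n\ge1$ and on its left for
$n\le0$. We define
\[
 \psi(\tau)=\int_LW(u)\,du.
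\]
This does not depend on $\beta$ or $\delta$, and one choice serves for all
nearby $z$. So $\psi$ is holomorphic for $-\pi<\phi<\pi$.

\subsection{Expansions at infinity}

Fix a large $R$, and let $S^\pm=\{\tau\in\C:|\tau|\ge R,\ \pm\Re\tau\ge0\}$.
These two regions meet along the half-lines $\ell_\pm=\pm i[R,\infty)$. A
function is {\it tame} on $S^\pm$ if it is holomorphic near $S^\pm$ and
bounded on $S^\pm$ by a power of $|\tau|$. Let $\cA$ be the ring of tame
functions on $S^+$. Let $\cB_\pm\subset\cA$ be the subring of functions that
agree on $\ell_\pm$ with a tame function on $S^-$.

On $\ell_\pm$ put $p=q^{\pm1/4}=e^{-\pi|\tau|/2}$. For a function $f$ on one
of these half-lines and $f_N\in\cA$, we write $f\sim\sum_{N\ge0}f_Np^N$ if
\[
 f-\sum_{n<N}f_np^n=O(p^{N-1/2})\qquad\text{for every }N\ge0.
\]
Such expansions can be added and multiplied.

\section{Proofs}

We take the theorems in order, beginning with the completion.

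\begin{proof}[Proof of Theorem \ref{thm:comp}]
Replacing $\bar\tau$ by $w\in\bH^-$ turns $X_\lambda$ into
\begin{equation}\label{eq:X}
 X_\lambda=\frac{2\pi i(m\tau+n)(mw+n)}{\tau-w}=\frac{2\pi i}{g\tau-gw},
\end{equation}
where $g\in\SL(2,\R)$ has bottom row $(m,n)$. The last expression has
positive real part for all real $(m,n)\ne0$. Thus $\Re X_\lambda$ is a
positive definite quadratic form in $(m,n)$, and our sums converge locally
uniformly to holomorphic functions on $\bH\times\bH^-$.

(i) Fix $\tau$, and let $w=\tau-2iY$ with $Y\ge\max(1,|\tau|^2/y)$. Then
$X_\lambda=-2\pi i\lambda(m+\frac{i\lambda}{2Y})$. The terms with $m=0$ depend
only on $Y$, and we take their sum as $f_0(Y)$. It is a constant multiple of
$Y^{-s}\sum_{n>0}n^{s-1}e^{-\pi n^2/Y}$, so it tends to zero if $\Re k<-1$.
A term with $m\ge1$ equals
\[
 \frac{i\,q^{m^2}}{2\pi\lambda}\,\chi(1),\qquad\text{where}\quad
 \chi(t)=\Bigl(m+\frac{it\lambda}{2Y}\Bigr)^se^{-\pi(n+tm\tau)^2/Y}.
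\]
For $0\le t\le1$ the base of the power has real part at least $m/2$. Also
$\Re(n+tm\tau)^2\ge n^2/2-m^2|\tau|^2$ and $m+|n|\ll|\lambda|$. Bounding
$\chi'$, we get
\[
 \frac{|\chi(1)-\chi(0)|}{|\lambda|}\ll
 \frac mY\Bigl(m+\frac{|n|}Y\Bigr)^{|s|}e^{\pi m^2y-\pi n^2/(2Y)},
\]
with a constant depending only on $\tau$ and $s$. As
$|q^{m^2}|=e^{-2\pi m^2y}$, replacing every $\chi(1)$ by $\chi(0)$ changes the
sum by $O(Y^{-1/2})$. The new sum is
\[
 \frac i{2\pi}\sum_{m\ge1}m^sq^{m^2}\Bigl(\frac1{m\tau}
 +\sum_{n\ge1}\frac{2m\tau\,e^{-\pi n^2/Y}}{m^2\tau^2-n^2}\Bigr).
\]
The bracket is bounded uniformly in $m$ and $Y$, and tends to
$\pi\cot(\pi m\tau)$. So the limit is $F/2=\cJ_k$.

(ii) Put $(m',n')=(m,n)\gamma$. Then
\[
 m\gamma\tau+n=\frac{m'\tau+n'}{c\tau+d},\qquad
 m\gamma\xi+n=\frac{m'\xi+n'}{c\xi+d},
\]
so the ranges of summation correspond, and by \eqref{eq:X} so do the numbers
$X_\lambda$. Both $m'\tau+n'$ and $c\tau+d$ lie in the open half plane
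$\{u\tau+v:u,v\in\R,\ u\xi+v>0\}$, which contains $1$. Their principal
arguments therefore differ by less than $\pi$, and
$(m\gamma\tau+n)^k=(m'\tau+n')^k(c\tau+d)^{-k}$. This proves the
transformation formula. For even $k$ the sum does not depend on $\xi$, and one
of $\pm\gamma$ has $c\xi+d>0$, so $\hJ_k$ is modular. Its growth is
polynomial because, for $y\ge1$, we have $X_\lambda\ge\pi/y$ when
$\lambda\ne0$, and $\sum e^{-X_\lambda/2}\ll\sqrt y$.

(iii) Let $\kappa=k+2$ and $v=y/\pi$. On functions of $v$ we have
$D=(2\pi i)^{-2}\frac d{dv}$. Integrating the identity
$(\frac d{dv})^{k+2}(v^{k+1}e^{-1/v})=v^{-k-3}e^{-1/v}$ from $0$ gives
\[
 D^{k+1}\bigl(v^{k+1}e^{-1/v}\bigr)
 =(2\pi i)^{-2k-2}\int_{1/v}^\infty t^{k+1}e^{-t}\,dt.
\]
We apply \eqref{eq:bol} to each term of $\hJ_k$. Since
$X_\lambda/(2\pi i\lambda)=\bar\lambda/(2iy)$, the result is
\begin{equation}\label{eq:DJ}
 D^{k+1}\hJ_k=\frac12\sum_{\lambda\ne0}(2\pi i\lambda)^{-\kappa}
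 \int_{X_\lambda}^\infty t^{\kappa-1}e^{-t}\,dt
 =\frac12\int_1^\infty\Theta_\kappa(t)t^{\kappa-1}\,dt.
\end{equation}
On the other hand, the definition and \eqref{eq:poisson} give
\[
 \hJ_{-\kappa}=\frac12\int_1^\infty\Theta_\kappa(t)\,dt
 =\frac12\int_0^1\Theta_\kappa(t)t^{\kappa-1}\,dt.
\]
As in Riemann's proof of the functional equation, these are the two halves of
one Mellin transform, and $\Theta_\kappa$ decays rapidly at both ends. Insert
$t^\epsilon$, integrate termwise over $(0,\infty)$ and let $\epsilon\to0^+$.
Then \eqref{eq:hecke} yields \eqref{eq:dual}.

By \eqref{eq:X} we have $\ol DX_\lambda=-\lambda^2/(4y^2)$, so \eqref{eq:DJ}
gives $\ol DD^{k+1}\hJ_k=\Theta_k'(1)/(32\pi^2y^2)$. Differentiating
\eqref{eq:poisson} at $t=1$ shows that $\Theta_k'(1)=-\frac{k+1}2\Theta_k(1)$.
This is \eqref{eq:shadow}.

Finally, let $f$ be the difference of two solutions of \eqref{eq:dual} as in
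the statement. Since $D^{k+1}f=0$, we can write
$f=\sum_{l=0}^ky^l\,\ol{u_l}$ with unique holomorphic functions $u_l$. They
are periodic, and polynomial growth of the Fourier coefficients of $f$
excludes negative powers of $q$ from them. Hence
$f(\tau,\tau-2iY)=\sum_lY^l\,\ol{u_l(\bar\tau+2iY)}$ is a polynomial in $Y$
with constant coefficients, up to $o(1)$. So $0$ is a holomorphic part of $f$.
\end{proof}

For the transformation law, we read $F(\gamma\tau)$ and $F(\tau)$ off the two
rows of poles of $W$.

\begin{proof}[Proof of Theorem \ref{thm:law}]
Holomorphy was shown in Section \ref{sec:mordell}. Let $\tau\in\bH$, so that
$0<\phi<\pi$. At $u=n/(cz)$ with $n\ge1$, only the term $m\equiv an\pmod c$ of
$A$ is singular. Using $\gamma\tau=a/c-1/(c^2z)$ and $ad\equiv1\pmod c$, we
find
\[
 -2\pi i\Res_{u=n/(cz)}W(u)
 =(cz)^k\,n^se(n^2\gamma\tau)\,i\cot(\pi n\gamma\tau).
\]
Take a point $u_0\in L$ slightly below the real axis, so that
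$\Im(zu_0)>0$. It cuts $L$ into a lower part $L_1$ and an upper part $L_2$.
Let $P$ be the ray leaving $u_0$ in the direction $e^{-3i\phi/4}$. The sector
between $L_1$ and $P$ lies in the lower half plane, and $e(-zu^2)$ has
Gaussian decay throughout it. We have $\Im(zu)\ge\Im(zu_0)$ on $P$ and on
$L_2$. In particular, the poles in the sector are exactly those at $n/(cz)$
with $n\ge1$, and the path $L_1+P$ goes around them clockwise. Closing it
along $\Re(czu)=N+\frac12$ and letting $N\to\infty$, we obtain
\[
 (cz)^kF(\gamma\tau)=\int_{L_1+P}W
 =\psi(\tau)+\int_PW-\int_{L_2}W.
\]

On $P$ and $L_2$ we expand the denominators in $A$ as uniformly convergent
geometric series. After completing the square, this gives
$W=\sum_{r\ge1}W_r$ with
\[
 W_r(u)=-q^{r^2/4}\,u^s\,h_r\bigl(u-\tfrac r2\bigr)\,
 e\bigl(-z(u-\tfrac r2)^2\bigr),
\]
and we may integrate termwise. Each $W_r$ is holomorphic in the sector, so
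$\int_PW_r-\int_{L_2}W_r=-\int_LW_r$. Now move $L$ to the right until it
passes through $r/2$. By \eqref{eq:res}, the residue of $W_r$ at a positive
integer $m$ is $\frac1{\pi i}m^sq^{m(r-m)}$. Therefore
\[
 -\int_LW_r=2\sideset{}{'}\sum_{0<m\le r/2}m^sq^{m(r-m)}
 +q^{r^2/4}\,\mathrm{p.v.}\!\int_{\omega\R}
 \bigl(\tfrac r2+u\bigr)^sh_r(u)e(-zu^2)\,du,
\]
where a term $m=r/2$ has weight $\frac12$. The principal value is $M_r$,
because $h_r$ is odd. The finite sums add up over $r$ to $F(\tau)$.
\end{proof}

The remaining propositions lead to Theorem \ref{thm:indep}. Put
\[
 Z(\tau)=F(\tau)+\sum_{r\ge1}M_r(\tau)q^{r^2/4}.
\]
We first bound the integrals and find the law on the other side of the cusp.

\begin{prop}\label{prop:sides}
There is a function $\psi^-$, holomorphic for $0<\phi<2\pi$, such that on
$\bH$
\begin{equation}\label{eq:sides}
 (c\tau+d)^kF(\gamma\tau)=\psi+Z=\psi^-+e^{\pi ik}Z.
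\end{equation}
For large $R$, the function $\psi$ is tame on $S^+$ and $\psi^-$ is tame on
$S^-$. Moreover, $M_r$ on $S^+$ and $M_r^-$ on $S^-$ are $O(r^{|s|+1})$,
uniformly in $r$ and $\tau$.
\end{prop}

\begin{proof}
For large $R$ we have $|z|\ge1$ and $|\phi|\le3\pi/4$ on $S^+$. Take
$\beta=\frac{\pi-\phi}2+\frac\pi{16}$. Then $\beta$ and $\phi+\beta$ lie in
$[\frac\pi{16},\frac{15\pi}{16}]$, and $|e(-zu^2)|\le e^{-|u|^2}$ on
$\omega\R$. On that line
\[
 |h_r(u)|\ll1+|u|^{-1},\qquad
 \bigl|(\tfrac r2+u)^s-(\tfrac r2-u)^s\bigr|\ll|u|(r+|u|)^{|s|+1},
\]
which gives the bound for $M_r$. For $\psi$, deform $L$ into $\omega\R$,
indented to the right of $0$ by a semicircle of radius $1/(2c|z|)$. On this
path the distance from $u$ to $\Z$ is $\gg1/|z|$, and that from $czu$ to $\Z$
is $\gg1$. Thus $A(u)\ll|z|$ and $\psi\ll|z|^{|s|+1}$.

Let a star denote the objects attached to $\bar k$ and
$\gamma^*=\left(\begin{smallmatrix}-a&b\\c&-d\end{smallmatrix}\right)$. We
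have
\[
 \gamma^*(-\bar\tau)=-\ol{\gamma\tau},\qquad
 \ol{F^*(-\bar\tau)}=F(\tau),\qquad \ol{h_r^*(u)}=-h_r(\bar u).
\]
The substitution $u\mapsto-\bar u$ then shows that
$\ol{M_r^*(-\bar\tau)}=M_r^-(\tau)$. Apply Theorem \ref{thm:law} to the
starred data at $-\bar\tau$ and conjugate. Since
$(-cz)^k=e^{-\pi ik}(cz)^k$ on $\bH$, we obtain \eqref{eq:sides} with
$\psi^-(\tau)=e^{\pi ik}\ol{\psi^*(-\bar\tau)}$. The bounds on $S^-$ follow
from the starred bounds on $S^+$.
\end{proof}

Thus $\psi$ jumps across $\ell_+$ by $(1-e^{\pi ik})Z$. For even $k$ this jump
is zero, and we use the jumps across $\ell_-$ instead.

\begin{prop}\label{prop:lower}
Let $k\ge0$ be even. There is a function $M_0$, holomorphic for
$-\pi<\phi<2\pi$, such that $\psi-M_0$ is a Laurent polynomial in $z$. Its
branches $M_0$ and $M_0^-$ are tame on $S^+$ and $S^-$. For $r\ge0$ and
$\Im\tau<0$,
\[
 -M_r^--M_r=\sum_{n\ge1}\bigl(b_{r,n}+\delta_{r,n}\Pi_n(\tau)\bigr)q^{-n^2/4}.
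\]
Here $\delta_{r,n}$ is Kronecker's symbol, the $b_{r,n}$ are bounded constants
independent of $\gamma$, we have $b_{0,n}\ne0$ for even $n$, and
\begin{equation}\label{eq:Pi}
 \Pi_n(\tau)=-\frac{2\pi}c\sum_{l\bmod c}e\Bigl(\frac{dl(l+n)}c\Bigr)
 \Res_{v=0}\frac{e(-zv(v+n))}{v^{k+1}}\cot\frac{\pi(v-l)}c
\end{equation}
is a polynomial in $\tau$.
\end{prop}

\begin{proof}
Now $s$ is a negative odd integer. So the functions
\[
 H_0(u)=u^sh_0(u),\qquad
 H_r(u)=\bigl((\tfrac r2+u)^s-(\tfrac r2-u)^s\bigr)h_r(u)\quad(r\ge1)
\]
are even and meromorphic, with poles in $\frac12\Z$. For $r\ge1$ there is no
pole at $0$, and
\begin{equation}\label{eq:Mline}
 M_r=\frac12\int_{\delta+\omega\R}H_r(u)e(-zu^2)\,du
\end{equation}
under the condition \eqref{eq:dir1}. We define $M_0$ by the same formula.
Replacing $m$ by $-m$ shows that $A(u)-A(-u)=h_0(u)$, so
$W(u)+W(-u)=H_0(u)e(-zu^2)$. The integral of $W(-u)$ over $L$ equals that of
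$W(u)$ over $-\delta+\omega\R$, which is $\psi-2\pi i\Res_{u=0}W$. Hence
$\psi-M_0=\pi i\Res_{u=0}W$, a Laurent polynomial in $z$. Since $\psi=\psi^-$
on $\bH$, tameness follows from Proposition \ref{prop:sides}.

For $\Im\tau<0$ we can compute $M_r$ from \eqref{eq:Mline} with $\beta$ close
to $\pi$, and $M_r^-$ with $\beta$ close to $0$. The two lines together go
clockwise around the positive poles and counterclockwise around the others.
The integrand is even, so
\[
 -M_r^--M_r=2\pi i\sum_{n\ge1}\Res_{u=n/2}H_r(u)e(-zu^2).
\]
Only $n\equiv r\pmod2$ contribute. By \eqref{eq:res}, for these $n$ we get
$b_{0,n}=-2(n/2)^s$, and
$b_{r,n}=-2\bigl((\frac{r+n}2)^s-(\frac{r-n}2)^s\bigr)$ if $r\ge1$ and
$n\ne r$. For $n=r$, the summand $(\frac r2+u)^s$ gives $b_{r,r}=-2r^s$. In
the other summand we put $u=\frac r2+v$ and $\nu=\frac r2+l$, and find
$\Pi_rq^{-r^2/4}$.
\end{proof}

Next we take finitely many matrices in $\SL(2,\Z)$, with bottom rows
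$(c_j,d_j)$, such that $c_j>0$ and the numbers $d_j/c_j$ are distinct. A first
index $j$ marks the functions attached to the $j$-th matrix.

\begin{prop}\label{prop:lin}
Let $\tau_0\in\bH$.
\begin{enumerate}
\item[(a)] If $k$ is not a negative integer, the sequences
$(M_{j,r}(\tau_0))_{r\ge1}$ are linearly independent over $\C$.
\item[(b)] If $k\ge0$ is even and the $c_j$ are distinct and at least $3$, the
sequences $(\Pi_{j,n}(\tau_0))_{n\ge1}$ are linearly independent over $\C$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On $\bH$ we may take $\omega=i$. For a positive integer $N>\Re s$,
Taylor's formula gives
\[
 M_{j,r}(\tau_0)=2\sum_{n<N,\ n\text{ odd}}\binom sn
 \Bigl(\frac r2\Bigr)^{s-n}I_{j,r,n}(\tau_0)+O(r^{\Re s-N}).
\]
No binomial coefficient vanishes, since $s$ is not a nonnegative integer, and
$I_{j,r,n}$ depends on $r$ only through its parity. Suppose that
$\sum_ja_jM_{j,r}(\tau_0)=0$ for all $r$. Letting $r\to\infty$ in each parity
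class, we see that $\sum_ja_jI_{j,r,n}(\tau_0)=0$ for all $r$ and all odd $n$.
But $DI_{j,r,n}=-I_{j,r,n+2}$. So all derivatives of $\sum_ja_jI_{j,r,1}$
vanish at $\tau_0$, and this function is zero on $\bH$.

As $u\to i\infty$, the function $h_r(u)$ tends exponentially fast to
\[
 G_r=\frac1c\,e\Bigl(\frac{dr^2}{4c}\Bigr)
 \sum_{m\bmod c}e\Bigl(\frac{dm^2}c\Bigr)e\Bigl(\frac{dmr}c\Bigr).
\]
Hence $I_{r,1}=G_r/(4\pi iz)+O(1)$ as $z\to0$ vertically. By Fourier inversion
on $\Z/c\Z$, some $G_r$ is nonzero. Thus, for each $j$, some $I_{j,r,1}$ is
unbounded at $-d_j/c_j$, where the functions with the other indices are
holomorphic. This forces $a_j=0$.

(b) By \eqref{eq:Pi},
$\Pi_{j,n}(\tau_0)=\sum_{l\bmod c_j}P_{j,l}(n)\,e(d_jl/c_j)^n$ for certain
polynomials $P_{j,l}$. The coefficient of $n^k$ in $P_{j,1}$ is a nonzero
multiple of $\cot(\pi/c_j)$, so it is nonzero. In a nontrivial relation,
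consider the index $j$ that occurs with the largest $c_j$. The root of unity
$e(d_j/c_j)$ has order $c_j$, so it appears in just one term. This contradicts
the linear independence of the sequences $n^m\zeta^n$ for distinct pairs
$(m,\zeta)$.
\end{proof}

The following lemma turns jumps into derivations. We write $\partial_j$ for
$\partial/\partial T_j$ on polynomials in finitely many variables $T=(T_j)$.

\begin{lemma}\label{lem:stokes}
Let $(\ell,\cB)$ be either $(\ell_+,\cB_+)$ or $(\ell_-,\cB_-)$.
\begin{enumerate}
\item[(a)] A tame function on $S^+$ or $S^-$ that decays exponentially on
$\ell$ is zero. In particular, the coefficients of an expansion
$f\sim\sum f_Np^N$ are unique.
\item[(b)] Let $u_j\in\cA$, let $u_j^-$ be tame on $S^-$, and suppose that
$u_j^--u_j\sim\sum_{N\ge1}v_{j,N}p^N$ on $\ell$ with $v_{j,N}\in\cB$. If
$Q\in\cB[T]$ and $Q(u)=0$, then $\sum_jv_{j,N}(\partial_jQ)(u)=0$ for every
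$N\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry, consider $S^+$. Divide the function by a power of $\tau$ to
make it bounded. The conformal map $\tau\mapsto\tau-R^2/\tau$ carries it to a
bounded holomorphic function $f$ on the right half plane, continuous up to the
boundary. Unless it is zero, such a function satisfies
$\int_\R\log|f(it)|\,(1+t^2)^{-1}dt>-\infty$ \cite[Chapter II]{Ga}.
Exponential decay makes this integral diverge. For uniqueness, apply this to
the first nonzero coefficient in an expansion of $0$.

(b) Let $\cI\subset\cB[T]$ be the ideal of polynomials vanishing at $u$, and
let $Q\in\cI$. On $\ell$, the function $Q(u^-)=Q(u^-)-Q(u)$ decays
exponentially, and it is the restriction of a tame function on $S^-$. So it is
zero. Consider the operator
\[
 \Delta=\sum_{N\ge1}t^N\sum_jv_{j,N}\partial_j\qquad\text{on }\cB[T][[t]],
\]
and write $e^\Delta Q=\sum_NQ_Nt^N$. By Taylor's formula,
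$0=Q(u^-)\sim\sum_NQ_N(u)p^N$, so every $Q_N$ lies in $\cI$ by (a). Thus
$e^\Delta$ preserves $\cI[[t]]$. So does
$\Delta=\sum_{n\ge1}\frac{(-1)^{n-1}}n(e^\Delta-1)^n$, since this series
converges $t$-adically. The coefficient of $t^N$ in $\Delta Q$ gives the
claim.
\end{proof}

Let $F_j$ be the left side of \eqref{eq:sides} for the $j$-th matrix. By
Proposition \ref{prop:sides}, its expansion on $\ell_+$, with a formal variable
$t$ in place of $p$, is
\[
 \bF_j=\psi_j+\sum_{m,n>0}\min(m,n)^st^{4mn}+\sum_{r\ge1}M_{j,r}t^{r^2}
 =:\psi_j+\sum_{N\ge1}Z_{j,N}t^N\in\cA[[t]].
\]

\begin{prop}\label{prop:der}
Let $Q$ be a polynomial with $Q(\bF)=0$. Assume that its coefficients lie in
$\cB_+$ if $k\notin2\Z$, and in $\cB_-$ if $k\in2\Z$. Put
$a_j=(\partial_jQ)(\bF)$.
\begin{enumerate}
\item[(a)] If $k\notin2\Z$, then $\sum_ja_j=0$.
\item[(b)] If $k$ is not a negative integer, and the $c_j$ are distinct and at
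least $3$, then every $a_j$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
First let $k\notin2\Z$. All $Z_{j,N}$ lie in $\cB_+$. So each coefficient of
$t$ in $Q(T+\sum_NZ_Nt^N)$ is a polynomial over $\cB_+$ that vanishes at
$T=(\psi_j)$. By \eqref{eq:sides},
\[
 \psi_j^--\psi_j\sim(1-e^{\pi ik})\sum_{N\ge1}Z_{j,N}p^N
 \qquad\text{on }\ell_+,
\]
and $e^{\pi ik}\ne1$. Lemma \ref{lem:stokes}, applied to each of these
polynomials, gives $\sum_jZ_{j,N}a_j=0$ for every $N$. Since $8$ is not a
square, $Z_{j,8}=2$, and (a) follows. Since $Z_{j,r^2}-M_{j,r}$ does not depend
on $j$, we also get $\sum_jM_{j,r}a_j=0$ for all $r\ge1$. Take the coefficient
of any power of $t$ and evaluate it at any $\tau_0\in\ell_+$. Then Proposition
\ref{prop:lin}(a) gives (b) in this case.

Now let $k\ge0$ be even. By Proposition \ref{prop:lower}, the series
$\bF_j-\sum_{r\ge0}M_{j,r}t^{r^2}$ has coefficients in $\cB_-$. So each
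coefficient of $Q(\bF)$ is a polynomial over $\cB_-$ in finitely many
$M_{j,r}$. We apply Lemma \ref{lem:stokes} on $\ell_-$ to these functions,
with $-M_{j,r}^-$ as their partners on $S^-$, and take $N=n^2$. By the chain
rule,
\[
 \Bigl(\sum_{r\ge0}b_{r,n}t^{r^2}\Bigr)\sum_ja_j
 +t^{n^2}\sum_j\Pi_{j,n}a_j=0\qquad(n\ge1).
\]
For even $n$ the first bracket is a unit of $\C[[t]]$. Hence $\sum_ja_j$ is
divisible by arbitrarily high powers of $t$, and so it is zero. It follows
that $\sum_j\Pi_{j,n}a_j=0$ for all $n\ge1$, and Proposition
\ref{prop:lin}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
We start with the bounds on dimensions. If $k$ is a negative integer, then
$s$ is a nonnegative integer, and the binomial theorem gives
\[
 Z=F+2\sum_{\epsilon=1}^2\ \sum_{n\le s,\ n\text{ odd}}\binom sn
 I_{\epsilon,n}\sum_{\substack{r\ge1\\ r\equiv\epsilon\ (2)}}
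 \Bigl(\frac r2\Bigr)^{s-n}q^{r^2/4}.
\]
The innermost series do not depend on $\gamma$. Together with $F$ and $1$,
they make a list of at most $s+3=2-k$ functions. The coefficients
$I_{\epsilon,n}$ lie in $\bK$. For even $k$ we have $\psi=\psi^-\in\bK$. For
odd $k$ and irrational $\xi$, one of $\psi$ and $\psi^-$ lies in $\bK_\xi$. By
\eqref{eq:sides}, every translate lies in the span of our list over the field
in question.

For independence, take finitely many $\gamma_j\in\SL(2,\Z)$ with distinct
cusps $\gamma_j^{-1}\infty$, and let $(C_j,D_j)$ be their bottom rows. Let $x$
be a rational number different from these cusps. Choose $g\in\SL(2,\Z)$ with
$g\infty=x$ and bottom row $(m,n)$, where $m>0$. Put
$\varepsilon_j=\sign(C_jx+D_j)$. We apply the preceding results to the
matrices $\varepsilon_j\gamma_jg$. Their bottom rows satisfy
$c_j=m|C_jx+D_j|>0$, the numbers $d_j/c_j$ are distinct, and
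\begin{equation}\label{eq:move}
 F(\gamma_jg\tau)=(c_j\tau+d_j)^{-k}F_j(\tau).
\end{equation}
If $f$ is meromorphic at $x$, then $f\circ g$ is meromorphic at $\infty$, so it
lies in $\cB_+\cap\cB_-$ for large $R$. The factor $(c_j\tau+d_j)^{-k}$ lies
in $\cB_+$, and also in $\cB_-$ when $k\in\Z$.

Suppose that $k$ is not a negative integer, and let $P$ be a polynomial
relation among the $F\circ\gamma_j$ with coefficients meromorphic on a disc
around $\xi$. At an irrational point of this disc, the absolute values of the
linear functions $C_jx+D_j$ are nonzero and distinct. Choosing $x$ close
enough to such a point makes the $c_j$ distinct and at least $3$. By
\eqref{eq:move}, the relation $P$ becomes a relation $Q$ among the $F_j$ on
$\ell_+$, with coefficients as required in Proposition \ref{prop:der}.
Uniqueness of expansions gives $Q(\bF)=0$. Applying Proposition
\ref{prop:der}(b) repeatedly, we find that the partial derivatives of $Q$ of
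all orders vanish at $\bF$. So $Q=0$ and $P=0$. This proves (iii); for its
last assertion, note that finitely many elements of $\bK$ lie in a common
$\bK_\xi$.

Finally, let $k$ be a negative odd integer. Suppose that $P\ne0$ is a relation
over $\bK$ of least degree among the functions
$(C_j\tau+D_j)^kF(\gamma_j\tau)$. Let $x$ be a rational number, not one of the
cusps, across which the coefficients of $P$ continue. Substituting $g\tau$ for
$\tau$ turns our functions into $\varepsilon_j(m\tau+n)^{-k}F_j$, and $P$ into
a relation $Q$ among the $F_j$. As before, $Q(\bF)=0$, so Proposition
\ref{prop:der}(a) gives $\sum_j(\partial_jQ)(\bF)=0$. On $\ell_+$, the series
$\bF_j$ converges absolutely to $F_j$ at $t=p$. Hence
$\sum_j\varepsilon_j\partial_jP$ is again a relation, first on $g\ell_+$ and
then on $\bH$. Its degree is smaller, so it is the zero polynomial.

This holds for all but finitely many rational $x$. As $x$ crosses the cusp
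$-D_j/C_j$, the sign $\varepsilon_j$ changes and the other signs do not. So
$\partial_jP=0$ whenever $C_j\ne0$. At most one index has $C_j=0$, and the same
identity then gives $\partial_jP=0$ for it as well. Thus $P$ is a nonzero
constant, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trans}]
Let $\cM$ be the set of meromorphic functions $f$ on $\bH$ for which the
functions $f\circ\gamma$, $\gamma\in\SL(2,\Z)$, span a finite dimensional space
over $\bK$. The field $\bK$ is stable under $\SL(2,\Z)$ and under $D$. It
follows that $\cM$ is a ring stable under $D$, and that the condition need
only be checked on a subgroup of finite index. In particular, $\cM$ contains
all modular forms.

A mock or mixed mock modular form $h$ has a modular completion
\[
 h(\tau)+\sum_l f_l(\tau)\rho_l(\tau,\bar\tau),
\]
where the sum is finite, the $f_l$ are modular forms, and the $\rho_l$ are
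nonholomorphic Eichler integrals. Up to a constant, $\rho_l(\tau,w)$ is an
integral $\int_{-i\infty}^w\ol{b(\bar v)}(\tau-v)^{-\mu}dv$ with $b$ a modular
form. If $b$ has finitely many Fourier terms that do not decay, their
contributions are instead powers of $q$ times holomorphic functions of
$\tau-w\in\bH$. In either case $\rho_l(\tau,w)$ is holomorphic for $w\in\bH^-$
and $\Im\tau>\Im w$, so it lies in $\bK$ for each fixed $w$. The
transformation law of the completion remains true when $\bar\tau$ is replaced
by $w$. Fixing $w$, we see that for $\gamma$ in the group of $h$, the function
$h\circ\gamma$ lies in the span over $\bK$ of $h$, the $f_l$ and the
$f_l\circ\gamma$. So $h\in\cM$, and $\cM$ contains the ring in the corollary.

Suppose that $\cJ_k$ is a root of a nonzero polynomial over $\cM$. The
translates of the coefficients generate a finitely generated extension of
$\bK$, and every translate of $\cJ_k$ is algebraic over that field. Hence the
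translates of $\cJ_k$ have finite transcendence degree over $\bK$. By Theorem
\ref{thm:indep}, $k$ is a negative even integer.
\end{proof}

\end{document}
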